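# Reordering Buffers in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *Reordering Buffer Management* (RBM) problem, a server processes a stream of requests in a metric space and may always choose among the first $b$ unserved ones. On uniform metrics, the randomized competitive ratio is $\Theta(\log\log b)$. This has also been the best randomized lower bound for general metrics, where the known upper bounds are exponentially larger.

We show that the doubly logarithmic guarantee does not extend to general metrics. Every randomized algorithm has competitive ratio $\Omega(\sqrt{\log b/\log\log b})$, already in the Euclidean plane, and even if its buffer is $\operatorname{polylog} b$ times larger than that of the optimum. The proof uses hitting-set constraints resembling those that Gupta, Kumar and Panigrahi developed for caching with time windows. We apply these constraints to the online algorithm, forcing it to hit time windows that it cannot see.

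## 1 Introduction

In RBM, requests arrive at points of a metric space, and a server must visit each of them. A buffer holds the first $b$ unserved requests. The algorithm repeatedly picks one of these and moves to it, after which the next request enters the buffer. The objective is the total distance traveled. The problem was introduced by Räcke, Sohler and Westermann [RSW02], and models tasks such as scheduling a disk arm or switching colors in a paint shop. A randomized algorithm is $\rho$-competitive if, on every sequence fixed in advance, its expected cost is at most $\rho$ times the optimum plus a constant.

On uniform metrics, randomization helps exponentially. Deterministic algorithms have ratio $\Omega(\sqrt{\log b/\log\log b})$ [ACER11], while the randomized ratio is $\Theta(\log\log b)$ [ACER11, AR13]. Doubly logarithmic bounds also hold on weighted stars with polynomially bounded weights [AIMR15].

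For an $n$-point metric of aspect ratio $\Delta$, the best published ratios are $O(\log n\log b)$ [ERW10, ER17] and $O(\log\Delta+\min\{\log n,\log b\})$ [KR17]. So even when $n$ and $\Delta$ are polynomial in $b$, the randomized ratio was only known to lie between $\log\log b$ and $\log b$. Can the exponential gain from randomization be extended to general metrics? We show that it cannot.

**Theorem 1.1 (Main Result: Randomized Lower Bound).** *Every randomized online algorithm for RBM in the Euclidean plane has competitive ratio $\Omega(\sqrt{\log b/\log\log b})$. This holds even if all requests lie on the grid $\{0,\dots,b\}^2$.*

Previously, the best randomized lower bound we know of, in any metric, was the $\Omega(\log\log b)$ bound of Adamaszek et al. [ACER11]. On the grid of Theorem 1.1, the algorithm of Kohler and Räcke [KR17] is $O(\log b)$-competitive. Hence the randomized ratio there is $(\log b)^{\Theta(1)}$. We do not determine the exponent, which lies between $1/2$ and $1$.

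Extra buffer space does not remove the difficulty. This is unlike weighted stars, where a buffer four times larger gives a constant ratio [EW05].

**Theorem 1.2 (Main Result: Larger Buffers).** *Let $N\ge2$, $\beta\ge1$ and $b\ge(128\beta N^2)^{7N^2}$ be integers. On the grid $\{0,\dots,b\}^2$ with Euclidean distances, every randomized online algorithm with buffer size $\beta b$ has competitive ratio at least $N/208$ against the optimum with buffer size $b$.*

The hypothesis holds for $N=\lfloor c\sqrt{\log b/\log(\beta\log b)}\rfloor$ with a small constant $c>0$, provided this number is at least $2$. So Theorem 1.1 is the case $\beta=1$. The same bound holds for $\beta=\operatorname{polylog} b$, and the ratio is unbounded whenever $\beta=b^{o(1)}$.

### 1.1 Our Techniques

Requests in RBM have no deadlines. An algorithm may keep any given request for as long as it likes, and only the total number it keeps is constrained. To prove a lower bound, we need to turn this global constraint into obligations at specific places and times.

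**The Hitting Set Constraints.** Gupta, Kumar and Panigrahi [GKP22] replace the capacity of a cache by covering constraints. They extend request intervals rightwards to a common time, and observe that all but a cache-full of the extended intervals must be hit. They also express delay costs through time windows with penalties.

Our constraints and windows resemble theirs, but we apply them to the online algorithm, and we solve no linear program. Summing the covering constraints over time shows that any algorithm with a bounded buffer hits most of a family of windows, in a weighted sense. We may choose these windows after seeing the whole input, so the algorithm does not know when they are.

**A Single Guess.** Suppose the same batch of requests is released in each of up to $N$ phases. After a random phase, the releases stop and a long pause follows, which the batch cannot afford to wait through. The optimum serves all copies together in the last phase before the pause, on tours that it makes anyway.

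The online algorithm does not know which phase is the last. It can serve the batch in every phase, which is about $N/2$ times as often as necessary. Otherwise it risks paying for separate tours during the pause.

**Many Guesses in the Plane.** We place requests on horizontal lines, at $N$ different spacings. A fine line runs close to a coarser one, so a single tour can serve one line of each spacing for a constant times the cost of one line. However, it cannot serve two lines of the same spacing without paying for both.

For each spacing we set up $N$ guesses, and we give all $N^2$ guesses different time scales. The optimum fits everything into one set of tours. Playing safe on the $N$ guesses of a single spacing already costs $\Omega(N)$ times as much. Taking the risk on a guess costs an $\Omega(1/N)$ fraction of the optimum, and these losses add up because different pauses never overlap. Either way the ratio is $\Omega(N)$. Consecutive time scales differ by a factor $\operatorname{poly}(N)$, which gives $\log b=O(N^2\log N)$.

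### 1.2 Related Work

For uniform metrics, a sequence of papers [RSW02, EW05, AR10, ACER11] reduced the deterministic ratio to $O(\sqrt{\log b})$. Covering relaxations and their duals are standard tools for these upper bounds. On $n$ evenly spaced points of a line, Gamzu and Segev [GS09] gave an $O(\log n)$-competitive algorithm. Bienkowski et al. [BBJ+18] proved a logarithmic gap on the line between offline solutions with different buffer sizes. That gap concerns algorithms with a smaller buffer than the optimum. We borrow their *anchors*, which are groups of requests that force a visit to a given point; see also the terminals of [BCU12].

Our recursion follows the lower bounds for set cover with delay of Azar, Chiplunkar, Kutten and Touitou [ACKT20] and of Touitou [Tou21]. There too, an algorithm must decide whether to serve patient requests along with a more urgent sub-instance. Those constructions can choose both the set system and the deadlines, whereas we have only points in the plane and a count of pending requests. The use of nested rows of points with decreasing spacing goes back to the online Steiner tree lower bound of Alon and Azar [AA93].

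**Paper Outline.** We derive the hitting set constraints in §2 and describe the random instance in §3. We construct the offline solution in §4, and bound the online cost and prove Theorem 1.2 in §5. Two extensions appear in §6.

## 2 The Hitting Set Constraints for RBM

The server starts at the origin. Fix a deterministic online algorithm with buffer size $B$. Our inputs are divided into *steps*. Step $t$ consists of a list of requests, which we say are *released* in step $t$, followed by $B$ requests at the origin, called the *anchors* of step $t$.

*Checkpoint* $t$ is the first moment at which the algorithm serves an anchor of step $t$. *Tour* $t$ is the walk of its server from the previous checkpoint (or from the start) to checkpoint $t$. A tour *stops* at a point if it serves a request there.

**Claim 2.1.** *The checkpoints occur in order, and each tour is a closed walk through the origin. Tour $t$ depends only on the steps up to $t$, and no request released in step $t$ is served in an earlier tour.*

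*Proof.* Before checkpoint $t$, all $B$ anchors of step $t$ are unserved. So no request of a later step is among the first $B$ unserved requests, and the algorithm can neither see nor serve one. At each checkpoint the server is at the origin. ∎

Consider a request released at a point $z$ in step $s\le t$. We say that it is *hit by time $t$* if some tour in $[s,t]$ stops at $z$. The next claim is the analog of the right-extension constraints of [GKP22].

**Claim 2.2.** *For every step $t$ and every collection $\mathcal C$ of requests released in steps up to $t$, at least $|\mathcal C|-B$ members of $\mathcal C$ are hit by time $t$.*

*Proof.* By Claim 2.1, a request that is not hit is unserved at checkpoint $t$. It precedes the anchor served at that moment, and this anchor is among the first $B$ unserved requests. ∎

A *demand* $d$ is a set of $\mu_d$ requests released at one point in one step, together with a *window* of $\tau_d$ consecutive steps that begins with that step. The demand is *missed* if no tour in its window stops at its point.

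**Lemma 2.3.** *Consider demands with pairwise disjoint sets of requests, whose windows lie within a range of $H$ steps. Then*
$$\sum_{d\text{ missed}}\mu_d\,\tau_d\le BH.$$

*Proof.* For each step $t$ in the range, let $\mathcal C_t$ contain the requests of the missed demands whose windows contain $t$. None of them is hit by time $t$, so $|\mathcal C_t|\le B$ by Claim 2.2. Now sum over $t$. ∎

The lemma holds for every input and every choice of demands. In particular, the windows may depend on the future.

## 3 The Hard Instance

Fix $N,\beta,b$ as in Theorem 1.2, and let $B=\beta b$. We use the following parameters.

| Role | Parameters |
|---|---|
| Recursion | $D=2N,\quad K=N^2,\quad Z=D^N$ |
| Time | $\gamma=128\beta N^2,\quad T=\gamma^K$ |
| Number of copies | $q=2N^3T$ |
| Geometry | $\ell_j=(4NZ)^{N-j}$ for $0\le j\le N$, and $X=qT\ell_0$ |
| Buffer usage | $h=N^3D^KX\gamma^{K-1},\quad m=\lfloor b/(2qh)\rfloor$ |

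**Claim 3.1.** *We have $m\ge1$, $\;2qmh\le b\le4qmh$, and $2X\le b$.*

*Proof.* Note that $\ell_0=(2D^{N+1})^N\le D^{2K}$ and $\gamma\ge D^2$, so $D^K\ell_0\le T^2$. Also $8N^9\le\gamma^5\le\gamma T$. Therefore
$$2qh=8N^9D^K\ell_0T^4/\gamma\le T^7\le b.$$
This gives $m\ge1$ and the two bounds on $b$. Finally, $2X\le 2qh\le b$. ∎

### 3.1 Lines and Sites

There are $qT$ *strips*, indexed by $\sigma\in\{1,\dots,qT\}$. A *label* is an element of $\{0,\dots,Z-1\}$. For $1\le j\le N$ and labels $a_1,\dots,a_j$, strip $\sigma$ has a horizontal *line of scale $j$* at height
$$y(\sigma;a_1,\dots,a_j)=\sigma\ell_0+\sum_{r=1}^j a_r\ell_r .$$
The *sites* of this line are its points with $x$-coordinate in $\{\ell_j,2\ell_j,\dots,X\}$. A site of scale $j$ has *weight* $\ell_j$, so the sites of each line have total weight $X$. Sites of different scales may occupy the same point, and we treat them as different sites.

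Summing a geometric series gives, for $0\le j<N$,
$$\sum_{r>j}(Z-1)\ell_r\le Z\ell_{j+1}=\frac{\ell_j}{4N}. \tag{1}$$
Hence different lines of the same scale have different heights, and all sites lie in $[0,X]\times[\ell_0,2X]$. By Claim 3.1, they belong to the grid $\{0,\dots,b\}^2$.

**Claim 3.2.** *Suppose a closed walk through the origin visits a set $S$ of sites, and any two sites of $S$ either have the same scale or lie in different strips. Then the length of the walk is at least the total weight of $S$.*

*Proof.* Around each site of scale $j$ in $S$, draw the open disk of radius $\ell_j/2$. Sites of the same scale $j$ are distinct points of the lattice $\ell_j\mathbb Z^2$, so their disks are disjoint.

By (1), the disks of strip $\sigma$ lie at heights between $\sigma\ell_0-\ell_1/2$ and $\sigma\ell_0+Z\ell_1+\ell_1/2$. Since $(Z+1)\ell_1\le\ell_0$, disks of different strips are disjoint as well.

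No disk contains the origin. So the walk goes from the boundary of each disk to its center and back, spending length at least $\ell_j$ inside it. ∎

### 3.2 Blocks and Releases

We next define the timeline of one strip. A *block of level $0$*, also called a *slot*, is a single step. For $1\le u\le K$, a *block $Q$ of level $u$* is built as follows.

- It has $D$ children, which are blocks of level $u-1$ run one after another. Consecutive pairs of children form the $N$ *phases* of $Q$.
- An index $n_Q\in\{1,\dots,N\}$ is drawn uniformly, independently of everything else. Phase $n_Q$ is the *critical phase* of $Q$.
- Directly after the critical phase comes a *pause* of $(\gamma-D)\gamma^{u-1}$ steps. The remaining phases follow the pause.

A block of level $u$ lasts exactly $\gamma^u$ steps, and its pause lasts at least $\gamma^u/2$ steps. The blocks inside a block of level $K$ form a fixed $D$-ary tree; only their starting times are random. No descendant of $Q$ runs during the pause of $Q$, so the pauses of one strip are pairwise disjoint.

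Write $u=(j-1)N+i$ with $i,j\in\{1,\dots,N\}$. We say that a block of level $u$ has *scale* $j$ and *class* $i$. For $0\le j\le N$, a block of level $jN$ is called a *$j$-epoch*. For $j\ge1$, a $j$-epoch contains $Z$ many $(j-1)$-epochs, and $D^{N-i}$ blocks of scale $j$ and class $i$ (counting itself when $i=N$).

Inside each $j$-epoch, give every block $Q$ of scale $j$ and class $i$ a set $A_Q$ of $D^{i-1}$ labels. These sets are pairwise disjoint within the epoch, and depend only on the positions of the blocks in the tree. There are enough labels, since
$$\sum_{i=1}^N D^{N-i}D^{i-1}=Z/2.$$

The *batch* of a block $Q$ of level $u$ and scale $j$ in strip $\sigma$ consists of the sites of all lines $y(\sigma;a_1,\dots,a_j)$ with $a_j\in A_Q$. It has $Z^{j-1}D^{i-1}=D^{u-1}$ lines, and hence weight $D^{u-1}X$.

**Releases.** In the first step of each of the phases $1,\dots,n_Q$, block $Q$ releases $m\ell_j\gamma^{K-u}$ requests at every site of its batch. The requests of a step are listed line by line in a fixed order, and from left to right within each line.

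**Rounds.** A *round* has $2T$ steps, numbered from $0$. Split the strips into $T$ groups of $q$ strips each. For $0\le s<T$, each strip of group $s$ runs one block of level $K$, starting in step $s$. The input consists of $R$ independent rounds, with $B$ anchors at the end of every step.

We measure the cost of a round in units of
$$\Phi:=qT\,D^KX,$$
which is $X$ times the number of slots in the round. Each strip has $D^{K-u}$ blocks of level $u$, so the batches of all blocks in a round have total weight
$$qT\sum_{u=1}^K D^{K-u}D^{u-1}X=\frac N2\,\Phi. \tag{2}$$

## 4 Offline Solution for the Hard Instance

In this section we prove the following bound.

**Theorem 4.1.** *With buffer size $b$, the expected optimal cost of $R$ rounds is at most $13R\Phi$.*

We make one trip of length $O(X)$ per slot. We first choose these trips, and then show that the waiting requests fit in the buffer with high probability.

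### 4.1 Choosing the Trips

**Lemma 4.2.** *In each $j$-epoch with $j\ge1$, there is a bijection from its $(j-1)$-epochs to the labels with the following property. For every block $Q$ of scale $j$ in the epoch, each label of $A_Q$ is given to a $(j-1)$-epoch inside the critical phase of $Q$.*

*Proof.* Process the classes $i=1,\dots,N$ in order. Let $Q$ be a block of class $i$. Its critical phase contains $2D^{i-1}$ many $(j-1)$-epochs.

For each $i'<i$, this phase contains $2D^{i-1-i'}$ blocks of class $i'$, and each of them has labeled $D^{i'-1}$ of the epochs. No other block has labeled an epoch of this phase. So the number already labeled is
$$(i-1)\cdot2D^{i-2}\le D^{i-1}.$$
At least $D^{i-1}=|A_Q|$ epochs remain, and we give the labels of $A_Q$ to distinct ones among them. After the last class, match the unused labels to the unlabeled epochs arbitrarily. ∎

Each slot now has an *address* $(a_1,\dots,a_N)$, where $a_j$ is the label of the $(j-1)$-epoch containing it. Since the labelings are bijections, induction on $j$ gives the following property.

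> **(A)** Among the slots of any $j$-epoch, every prefix $(a_1,\dots,a_j)$ occurs exactly once.

For a slot of strip $\sigma$ with address $(a_1,\dots,a_N)$, its *trip* is the following closed walk. Go up the $y$-axis to height $y(\sigma;a_1,\dots,a_N)$, and follow that line to $x=X$. Along the way, make a vertical detour to each site of each line $y(\sigma;a_1,\dots,a_j)$ with $j<N$. Then return to the origin.

**Claim 4.3.** *A trip has length at most $7X$.*

*Proof.* Going up costs at most $2X$, following the line costs $X$, and returning costs at most $3X$. For each $j<N$ there are $X/\ell_j$ detours, each of length at most $2\ell_j/(4N)$ by (1). So the detours cost at most $X/2$ in total. ∎

**Claim 4.4.** *For each block $Q$ of level at least $1$, the trips of the slots in its critical phase visit every site of its batch.*

*Proof.* Consider a line $y(\sigma;a_1,\dots,a_j)$ of the batch, so that $a_j\in A_Q$. By Lemma 4.2, some $(j-1)$-epoch in the critical phase has label $a_j$. By (A), one of its slots has an address starting with $a_1,\dots,a_{j-1}$. The trip of that slot visits all sites of the line. ∎

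### 4.2 The Cost Guarantee

Call a request released by $Q$ *active* from its release step through the last step of the critical phase of $Q$. Let $L_t$ be the number of active requests in step $t$ of a round. The round is *good* if $L_t<b$ for all $t$.

**Lemma 4.5.** *A round is good with probability at least $1-1/N^3$.*

*Proof.* Consider a block of level $u$. It makes at most $N$ releases, each of $D^{u-1}\cdot mX\gamma^{K-u}$ requests. Each of these requests is active for at most $D\gamma^{u-1}$ steps, since it stops being active before the pause of the block. So the number of active requests of one strip, summed over all steps, is always at most
$$\sum_{u=1}^K D^{K-u}\cdot N\cdot D^{u-1}mX\gamma^{K-u}\cdot D\gamma^{u-1}=N^3D^KmX\gamma^{K-1}=mh. \tag{3}$$

Fix a step $t$. The variable $L_t$ is a sum of independent contributions, one per strip, each lying in $[0,mh]$. Up to a shift in time, all strips have the same distribution, and each shift is used by $q$ strips. So (3) gives $\mathbb E[L_t]\le qmh$, and hence
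$$\operatorname{Var}(L_t)\le mh\cdot\mathbb E[L_t]\le q(mh)^2.$$
Since $b\ge2qmh$, Chebyshev's inequality gives $\Pr[L_t\ge b]\le1/q$. A union bound over the $2T$ steps bounds the failure probability by $2T/q=1/N^3$. ∎

*Proof of Theorem 4.1.* We start and end every round at the origin, with all earlier requests served.

In each step of a good round, we first read the released requests. We then make the trips of all slots in this step, serving every pending request that they visit. Finally we serve the anchors at no cost. By Claim 4.4, every released request is served while it is active. So fewer than $b$ unserved requests precede the anchors of any step, and the schedule is feasible. Its cost is at most $7\Phi$ by Claim 4.3.

In any other round, we serve the requests in arrival order. Each release of a line costs at most $6X$, counting a round trip from the origin. A strip makes at most $\sum_u D^{K-u}ND^{u-1}\le N^3D^K$ releases of lines. So the round costs at most $6N^3\Phi$.

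By Lemma 4.5, the expected cost of a round is at most $7\Phi+6\Phi$. ∎

## 5 Lower Bound for Online Algorithms

Fix a deterministic online algorithm with buffer size $B$, and fix one of the rounds. Let $\mathsf{ALG}$ be the total length of its tours in the steps of this round.

**Theorem 5.1.** $\mathbb E[\mathsf{ALG}]\ge N\Phi/16$.

For every block $Q$ of level $u\ge1$ in the round and every site $z$ of its batch, we define a demand $d=(Q,z)$. It consists of the requests that $Q$ releases at $z$ in its critical phase. Its window is the critical phase together with the pause of $Q$. Let $w_d$ be the weight of $z$. The index set of the demands and their weights are not random, and $\sum_d w_d=N\Phi/2$ by (2).

Define two random variables for $d=(Q,z)$:

- $Y_d$ is the number of phases $p\le n_Q$ of $Q$ during which some tour stops at $z$.
- $U_d$ is $1$ if no tour stops at $z$ during the critical phase of $Q$, and $0$ otherwise.

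We show that no online algorithm can keep both small, and then charge both to the length of its tours.

### 5.1 The Analysis of One Demand

**Lemma 5.2.** *For every demand $d$, we have $\mathbb E[Y_d/N+U_d]\ge1/2$.*

*Proof.* Let $d=(Q,z)$, and condition on all random indices other than $n_Q$. Since block lengths are fixed, this determines the starting time of $Q$ and all releases made by blocks other than $Q$ and its descendants.

Fix a phase $p$. For all values $n_Q\ge p$, the first $p$ phases of $Q$ occupy the same steps and contain the same releases. So the whole input through the last step of phase $p$ is the same for all these values. By Claim 2.1, the tours in phase $p$ are also the same. Let $v_p\in\{0,1\}$ indicate whether one of them stops at $z$.

Then $Y_d=\sum_{p\le n_Q}v_p$ and $U_d=1-v_{n_Q}$. As $n_Q$ is uniform, the conditional expectation of $Y_d/N+U_d$ is
$$\sum_{p=1}^N\left(v_p\,\frac{N-p+1}{N^2}+(1-v_p)\,\frac1N\right)\ \ge\ \sum_{p=1}^N\frac{N-p+1}{N^2}\ \ge\ \frac12 .\qquad∎$$

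### 5.2 The Charging Argument

The next three claims hold for every outcome of the random choices.

**Claim 5.3.** $\sum_d w_dY_d\le N\cdot\mathsf{ALG}$.

*Proof.* Fix a scale $j$. For each demand $(Q,z)$ of this scale and each phase counted by its variable $Y_d$, choose a step $t$ of that phase whose tour stops at $z$.

No pair $(z,t)$ is chosen twice. Indeed, the label sets within a $j$-epoch are disjoint, so $z$ belongs to the batch of at most one block of scale $j$ in each $j$-epoch of its strip. Different $j$-epochs of the strip are disjoint in time, and so are different phases of a block.

By Claim 3.2, the sites chosen with step $t$ have total weight at most the length of tour $t$. So scale $j$ contributes at most $\mathsf{ALG}$ to the sum, and there are $N$ scales. ∎

If $U_d=1$, then either some tour in the pause of $Q$ stops at $z$, in which case we call $d$ *late*, or $d$ is missed.

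**Claim 5.4.** $\sum_{d\text{ late}}w_d\le\mathsf{ALG}$.

*Proof.* Assign each late demand $(Q,z)$ to a step in the pause of $Q$ whose tour stops at $z$. In any step, each strip is in the pause of at most one block. So the demands assigned to a step have distinct sites, and those in the same strip have the same scale. By Claim 3.2, their total weight is at most the length of that step's tour. ∎

**Claim 5.5.** $\sum_{d\text{ missed}}w_d\le N\Phi/8$.

*Proof.* A demand of level $u$ has $\mu_d=mw_d\gamma^{K-u}$ requests, and its window has $\tau_d\ge\gamma^u/2$ steps. Hence $\mu_d\tau_d\ge mw_dT/2$. Different demands have disjoint sets of requests, so Lemma 2.3 applies with $H=2T$. Using $B\le4\beta qmh$ from Claim 3.1, we get
$$\sum_{d\text{ missed}}w_d\le\frac{4B}{m}\le16\beta qh=\frac{16\beta N^3}{\gamma}\,\Phi=\frac{N\Phi}{8}.\qquad∎$$

*Proof of Theorem 5.1.* By Lemma 5.2 and (2), followed by Claims 5.3–5.5,
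$$\frac{N\Phi}{4}\le\mathbb E\left[\sum_d w_d\left(\frac{Y_d}{N}+U_d\right)\right]\le2\,\mathbb E[\mathsf{ALG}]+\frac{N\Phi}{8}.\qquad∎$$

*Proof of Theorem 1.2.* Suppose a randomized algorithm with buffer size $\beta b$ is $\rho$-competitive against the optimum with buffer size $b$, with additive constant $a$. Run it on $R$ rounds.

Theorem 5.1 applies to every round and to every fixing of the algorithm's random bits. So the expected cost is at least $RN\Phi/16$. By Theorem 4.1, it is at most $13\rho R\Phi+a$. Letting $R\to\infty$ gives $\rho\ge N/208$. ∎

This also proves Theorem 1.1.

## 6 Extension to Grid Graphs and Lookahead

An algorithm with buffer size $B$ has *lookahead* $F$ if it sees the first $B+F$ unserved requests, but may serve only the first $B$.

**Theorem 6.1.** *Theorem 1.2 also holds for the shortest-path metric of the grid graph. In both metrics, it holds for algorithms with any fixed finite lookahead.*

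*Proof.* The length bounds in §4 are valid for $\ell_1$ distances. A walk is at least as long in $\ell_1$ as in $\ell_2$, so Claim 3.2 remains valid too. This proves the first statement.

For lookahead $F$, end each step with $B+F$ anchors. The algorithm again sees nothing from a later step before checkpoint $t$, so the claims of §2 hold with the same proofs. The offline solution serves the additional anchors at no cost, and the rest of the argument is unchanged. ∎
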